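\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}

\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\LS}{\mathcal L^{\mathrm{Sh}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\hh}{\mathbf h}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\St}{\operatorname{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ac}{\operatorname{ac}}
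\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Envelopes of externally definable groups]{Hyperdefinable envelopes of externally definable groups in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, NIP, Shelah Expansion, Hyperdefinable Groups, Steinberg Symbols}
\subjclass{03C45, 03C60, 19C20}

\begin{abstract}
Every group interpretable in the Shelah expansion of an NIP structure embeds definably in a piecewise hyperdefinable group of the original theory.

A single piece does not suffice. We construct an NIP structure whose Shelah expansion defines a central extension of $\SL_3$ with no definable embedding in a hyperdefinable group of the original theory, nor in an externally type-definable section of such a group. Thus Chernikov's programme of describing externally definable groups by hyperdefinable ones, which he carried out for fsg groups, cannot be completed by means of subgroups and quotients.
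\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a structure without the independence property (NIP). Shelah \cite{Sh} proved that its expansion $M^\Sh$ by all externally definable sets eliminates quantifiers, extending a theorem of Baisalov and Poizat \cite{BP} on o-minimal structures. Chernikov and Simon \cite{CS} explained this result by means of \emph{honest definitions}, which approximate an externally definable set from within by definable ones. Chernikov, Pillay and Simon \cite{CPS} then showed that the expansion preserves the main invariants of a group definable in $M$, such as definable amenability and the component $G^{00}$.

The expansion does produce new groups. Convex subgroups of ordered groups are the simplest examples, and Walsberg \cite{Wa} found an NIP structure which interprets no infinite group, although its Shelah expansion interprets an infinite field. In geometric settings the new groups stay close to the old ones. Baro and Martin-Pizarro \cite{BMP} applied honest definitions to the graph of the group law, and deduced that groups living on the predicate of a dense pair of real or $p$-adically closed fields are locally algebraic. Eleftheriou \cite{El} embedded the groups of a non-valuational weakly o-minimal structure in o-minimal groups.

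Chernikov \cite{Ch} set the general problem of describing the groups definable in $M^\Sh$ in terms of the type-definable, or at least hyperdefinable, groups of $\Th(M)$. He solved it for groups with finitely satisfiable generics (fsg): these are definably isomorphic to groups interpretable in $M$. He also described the externally definable subgroups of a definable group as directed unions of subgroups, which are type-definable in the definably amenable case and $\bigvee$-definable in general. The latter results require an ambient definable group. We are not aware of a published result, valid in all NIP theories, for groups which are not fsg and whose law is itself external.

In this note we determine what survives for arbitrary groups. The terminology is fixed in Section \ref{S:honest}. In Section \ref{S:pieces}, we replace the external parameters of the group law by a definable measure and obtain the following:

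\begin{thmA}
Let $M$ be a model of an NIP theory $T$. Every group $G$ interpretable in $M^\Sh$ embeds in a group which is piecewise hyperdefinable in $T$. The image of $G$ lies in one piece, and the embedding is induced by a map type-definable in $T$.
\end{thmA}

One would like the ambient group to be hyperdefinable. Our main result is that this is impossible, even if we allow external subgroups and external quotients.

\begin{thmB}
There are an NIP structure $M$ in a finite language, a group $G$ definable in $M^\Sh$ and a central element $g_0\neq 1$ of $G$ with the following property. Let $H$ be a group hyperdefinable in $\Th(M)$, over any small set of parameters, and let $H_2\trianglelefteq H_1\le H$ be subgroups type-definable in $\Th(M^\Sh)$. Then every definable homomorphism $G\to H_1/H_2$ is trivial on $g_0$.

In particular, the group $G$ does not embed definably in any hyperdefinable group of $\Th(M)$.
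\end{thmB}

The group $G$ is the central extension of $\SL_3(K)$ attached to an externally definable Steinberg symbol on a valued field $K$. Such symbols were used by Gismatullin and Krupi\'nski \cite{GK} for a different purpose, namely to separate connected components. Ours comes from a bilinear map on $\Gamma/2\Gamma$, where $\Gamma$ is the value group. In the structure built in Section \ref{S:structure}, each node of a tree defines a bounded portion of this map, and a whole branch is needed to define all of it.

The main difficulty is that a homomorphism on $G$ only carries information about elements which can be approximated in $M$, and on these a single non-standard node defines the symbol. We get past them in Section \ref{S:group}. As in \cite{BMP,Ch}, honest definitions transfer the relations of $G$ to approximable elements. Each Steinberg relation involves just two root subgroups, so a group chunk argument spreads these relations to an entire valuation ring of the monster model. The units of this ring meet every class of $\Gamma/2\Gamma$. In Section \ref{S:collapse}, we use automorphisms to show that a hyperdefinable group cannot accommodate so large a symbol.

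\section{Honest definitions and sections}\label{S:honest}

Let $T$ be a complete NIP theory in a possibly many-sorted language $\LL$, and let $M$ be a model. A subset of $M^n$ is \emph{externally definable} if it is the trace of a set definable in an elementary extension. The structure $M^\Sh$, in the language $\LS$, has a predicate for each such set.

\begin{fact}[\cite{Sh}]\label{F:Shelah}
The theory of $M^\Sh$ eliminates quantifiers. Hence every set definable in $M^\Sh$ is externally definable.
\end{fact}

\begin{notation}
Fix an $|M|^+$-saturated extension $M^*\succeq M$ and a monster model $(\MM^*,\MM)$ extending the pair $(M^*,M)$ elementarily. Interpreting the predicate for $\varphi(M,b)$, with $b$ in $M^*$, as $\varphi(\MM,b)$ makes $\MM$ a monster model of $\Th(M^\Sh)$. We make the usual harmless assumption that the monster is saturated in its own cardinality, and \emph{small} means of smaller cardinality. A \emph{small model} is a small $\LL$-elementary substructure of $\MM$ containing $M$. Types and automorphisms refer to $\LL$ unless we say otherwise. Definable and type-definable sets may use a small set of parameters from $\MM$.
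\end{notation}

We use honest definitions in the following form. It is obtained by applying \cite[Theorem 3.13]{Si} to a small elementary substructure of the pair which contains $Z_0$ and the parameters of $Z$.

\begin{fact}[\cite{CS}]\label{F:honest}
If $Z\subseteq\MM^n$ is $\LS$-definable and $Z_0\subseteq Z$ is small, then there is an $\LL$-definable set $Z'$ with $Z_0\subseteq Z'\subseteq Z$.
\end{fact}

\begin{cor}\label{C:transfer}
Every small set $C_0$ lies in a small model $C$ with the following property. If $W$ is a set of tuples from $C_0$ and the $\LL$-type of $a$ over $C$ is finitely satisfiable in $W$, then $a$ satisfies every $\LS$-formula over $C_0$ which holds throughout $W$.
\end{cor}

\begin{proof}
For each $Z$ which is $\LS$-definable over $C_0$, apply Fact \ref{F:honest} to the set of tuples of $Z$ with entries in $C_0$. Let $C$ contain the parameters of all the sets $Z'$. If $W\subseteq Z$, then $W\subseteq Z'$, so $a$ lies in $Z'\subseteq Z$.
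\end{proof}

\begin{definition}\label{D:groups}
A \emph{hyperdefinable set} of $T$ is a quotient $Y/E$, where $Y$ is an $\LL$-type-definable set of tuples of small length and $E$ is an $\LL$-type-definable equivalence relation. A relation on such quotients is type-definable if its preimage is. A \emph{hyperdefinable group} of $T$ is a hyperdefinable set with an $\LL$-type-definable group law.

A group $H$ is \emph{piecewise hyperdefinable} in $T$ (cf.\ \cite{RF}) if it is the union of a chain of hyperdefinable sets $H^{(1)}\subseteq H^{(2)}\subseteq\cdots$, its \emph{pieces}, such that the inclusions, the inversion on $H^{(n)}$ and the multiplication $H^{(n)}\times H^{(n)}\to H^{(2n)}$ are $\LL$-type-definable.

An \emph{external section} of a hyperdefinable group $H$ of $T$ is a quotient $H_1/H_2$, where $H_2\trianglelefteq H_1\le H$ are $\LS$-type-definable. A map from a subset of $M^n$ to an external section is \emph{definable} if it is the restriction of a map whose domain and graph are $\LS$-type-definable.
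\end{definition}

The last notion is deliberately generous. It includes the maps definable in $M^\Sh$, as well as the restrictions to $M$ of maps which are $\LL$-definable with parameters outside $M$.

\section{Piecewise hyperdefinable envelopes}\label{S:pieces}

The next lemma adapts Keisler's construction of smooth measures \cite{Ke}. Hrushovski and Pillay \cite{HP} use the same method to obtain definable invariant measures on groups.

\begin{lemma}\label{L:measure}
Let $p(y)$ be a complete type over $M$ in countably many variables. Let $\Psi$ be a set of $\LL$-formulae $\psi(x,y)$ such that $p$ contains $\psi(c,y)$ for every tuple $c$ in $M$. There are a Keisler measure $\mu(y)$ on $\MM$ and a small model $D$ such that:
\begin{enumerate}
\item the formulae of $p$, and the formulae $\psi(c,y)$ with $\psi$ in $\Psi$ and $c$ in $\MM$, have measure $1$;
\item for every $\LL$-formula $\varphi(y,z)$, the set $\{c:\mu(\varphi(y,c))=1\}$ is $\LL$-type-definable over $D$.
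\end{enumerate}
\end{lemma}

\begin{proof}
If $D$ is a small model or $\MM$, let $\Pi(D)$ be the compact space of types over $D$ which extend $p$ and contain $\psi(c,y)$ for all $\psi$ in $\Psi$ and $c$ in $D$. Global heirs of types in $\Pi(D)$ lie in $\Pi(\MM)$. Thus the restriction $\Pi(\MM)\to\Pi(D)$ is onto, and every regular Borel probability measure on $\Pi(D)$ lifts to $\Pi(\MM)$.

We first find a small model $D$ and a measure $\mu_D$ on $\Pi(D)$ with a unique lift. If there were none, we could build a continuous chain $(D_i,\mu_i)$ of length $(|\LL|+\aleph_0)^+$, starting from $(M,p)$, as follows. Choose two lifts $\nu,\nu'$ of $\mu_i$ whose values on some $\varphi_i(y,c_i)$ differ by more than a rational $\varepsilon_i>0$. Let $\mu_{i+1}$ be the restriction of $(\nu+\nu')/2$ to a small model containing $D_i$ and $c_i$. Since $\nu$ and $\nu'$ agree over $D_i$, we have
\[\mu_{i+1}\big(\varphi_i(y,c_i)\mathbin{\triangle}\theta(y)\big)\ge\varepsilon_i/2\quad\text{for every formula $\theta$ over }D_i.\]
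Infinitely many steps use the same $\varphi_i$ and $\varepsilon_i$. The union of the chain then has infinitely many instances of one formula at pairwise distance at least a fixed positive number, which NIP forbids \cite[Chapter 7]{Si}.

The unique lift $\mu$ of $\mu_D$ satisfies (1). For (2), suppose that $\mu(\varphi(y,c))<1$. Let $Z$ be the image in $\Pi(D)$ of the closed set of types in $\Pi(\MM)$ containing $\varphi(y,c)$. We may lift the restriction of $\mu_D$ to $Z$ into that closed set, and the remainder of $\mu_D$ arbitrarily. By uniqueness, $\mu_D(Z)\le\mu(\varphi(y,c))<1$. Regularity gives a formula $\theta(y)$ over $D$ which holds on $Z$ and has measure less than $1$. By compactness, there are $\theta_0$ in $p$ and a finite conjunction $\psi$ of members of $\Psi$, in disjoint tuples $x$, such that $c$ satisfies
\[\exists x\,\forall y\,\big(\theta_0(y)\wedge\psi(x,y)\wedge\varphi(y,z)\rightarrow\theta(y)\big).\]
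This formula is over $D$, and by (1) it implies $\mu(\varphi(y,z))<1$. Hence the set in (2) is type-definable over $D$.
\end{proof}

\begin{theorem}\label{T:pieces}
Let $G$ be a group interpretable in $M^\Sh$, presented by a surjection $f:X\to G$ with $X\subseteq M^n$. There are a piecewise hyperdefinable group $H$ of $T$, an embedding $\iota:G\to H$ and an $\LL$-type-definable map $j:\MM^n\to H^{(1)}$ such that $j(x)=\iota(f(x))$ for all $x$ in $X$.
\end{theorem}

\begin{proof}
Extend $f$ to $M^n$ by the value $1$. Consider the words in the letters $x$ and $x^{-1}$, for $x$ in $\MM^n$. The \emph{shape} of a word is its sequence of exponents. Words over $M$ have a value in $G$, through $f$. For two fixed shapes, equality of values is definable in $M^\Sh$. By Fact \ref{F:Shelah}, it is given by an $\LL$-formula with parameters. Collect the parameters for all pairs of shapes in a countable tuple $b$, with type $p(y)$ over $M$. For any two words $w,w'$ over $\MM$ we thus obtain a formula $[w=w'](y)$. If both words are over $M$, this formula belongs to $p$ exactly when they have the same value.

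Let $\Psi$ consist of the formulae, one for each choice of shapes, which state that $[w=w'](y)$ is reflexive, symmetric, transitive and compatible with concatenation, and that it identifies $xx^{-1}$ and $x^{-1}x$ with the empty word. All their instances over $M$ lie in $p$. Take $\mu$ as in Lemma \ref{L:measure} and set
\[w\approx w'\iff \mu\big([w=w'](y)\big)=1.\]
By (1), this is a congruence on the monoid of words, and the quotient $H$ is a group. By (2), the classes of words of length at most $l$ form a hyperdefinable set $H^{(l)}$, and these sets make $H$ piecewise hyperdefinable. Let $j(x)$ be the class of the letter $x$. Since $\mu$ extends $p$, two words over $M$ are equivalent if and only if they have the same value in $G$. Hence $j$ induces the required embedding.
\end{proof}

\section{A valued field and a tree}\label{S:structure}

We now construct the structure of Theorem B. All vector spaces and tensor products are over $\F_2$.

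Let $(\Omega,w)$ be a countable algebraically closed, non-trivially valued field of characteristic $2$, with value group $\Lambda$. Let $B$ and $R$ be two copies of its additive group. For $\gamma$ in $\Lambda$, set
\[P_\gamma=\{x\in B: w(x)>-\gamma\}.\]
These subgroups have infinite index and form an increasing chain with union $B$ and intersection $0$. Let $S$ be the set of closed balls $\{x\in\Omega:w(x-c)\ge\gamma\}$, with $\gamma$ in $\Lambda$. We call such a ball $s$ a \emph{node} of \emph{level} $|s|=\gamma$, and write $r\le s$ if $r\supseteq s$. Below $s$ there is exactly one node of each level at most $|s|$.

Let $\Gamma$ be the additive subgroup $\Z_{(2)}[\pi]$ of $\mathbb R$. It is divisible by all odd primes, every coset of $2^n\Gamma$ is dense, and $\Gamma/2\Gamma$ is countably infinite. Fix a surjective homomorphism
\[\cl:\Gamma\to Q=B\times R\]
with kernel $2\Gamma$. Let $K=\mathbb C((t^\Gamma))$ be the Hahn field, with valuation $v$, residue field $\kk=\mathbb C$ and leading coefficient map $\ac$.

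\begin{definition}
The \emph{base} consists of the three-sorted valued field $(K,\kk,\Gamma,v,\ac)$, the ordered set $\Lambda$, the groups $B$ and $R$, the relation $x\in P_\gamma$, the map $\cl$, and the ordered set $S$ with its level map.
\end{definition}

The multiplication of $\Omega$ is not part of the base, and neither is the incidence between points and balls. The sort $S$ is thus linked to the other sorts only through the level map.

In any model of the theory of the base, given $s$ in $S$, $x$ in $P_{|s|}$ and $y$ in $R$, define the \emph{generator} $\langle s,x,y\rangle$ to be the element of $\prod_{r\in S}(B/P_{|r|})\otimes R$ with components
\[\rho_r\langle s,x,y\rangle=\begin{cases}x\otimes y&\text{if }r\le s,\\0&\text{otherwise.}\end{cases}\]
Let $A_0$ be the span of the generators. A generator is additive in $x$ and in $y$, and it is non-zero if both $x$ and $y$ are. Comparing components, we see that
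\begin{equation}\label{E:coherent}
\langle s,x,y\rangle=\langle r,x,y\rangle\quad\text{whenever } r\le s\text{ and }x\in P_{|r|}.
\end{equation}
A finite sum $\sum x_i\otimes y_i$ vanishes in $(B/P_\gamma)\otimes R$ if and only if $\sum\varepsilon_ix_i$ lies in $P_\gamma$ for every tuple $(\varepsilon_i)$ in $\F_2$ which satisfies all linear relations among the $y_i$. Hence, for each $n$, the vanishing of a sum of $n$ generators is expressed by a formula of the base, the same in all models.

\begin{definition}
The structure $M$ is the base together with one more sort $A$, interpreted as the group $A_0$, and the graph of the map $(s,x,y)\mapsto\langle s,x,y\rangle$. Its theory is $T$.
\end{definition}

In any model of $T$, the span of the generators in $A$ is the space $A_0$ computed from the base of that model, but $A$ may be larger. The \emph{length} of an element of $A$ is the least number of generators needed to write it as a sum, and is infinite outside $A_0$. Given a finite tuple $\alpha$ in $A$ and a set $J$ of indices, write $\alpha_J=\sum_{j\in J}\alpha_j$.

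\medskip
{\bf From now on, $M$ and $T$ are as above. The names of the sorts refer to $\MM$, and $K(D),\Gamma(D),\ldots$ denote the sorts of a small model $D$.}
\medskip

We begin by producing automorphisms, for which only the saturation of $\MM$ is needed. By a theorem of Pas \cite{Pa}, every formula of $(K,\kk,\Gamma,v,\ac)$ is equivalent to one without quantifiers over $K$.

\begin{lemma}\label{L:lift}
Let $F$ be a small subfield of $K$. Consider a field embedding $g:F\to K$, an automorphism $\kappa$ of $\kk$ and an ordered group embedding $\theta:v(F^\times)\to\Gamma$ such that $v\circ g=\theta\circ v$ and $\ac\circ g=\kappa\circ\ac$ on $F^\times$. Let $(\theta_n)$ be a compatible family of automorphisms of the groups $\Gamma/2^n\Gamma$, each of which agrees with $\theta$ on $v(F^\times)$. Then $g$ extends to an automorphism of $(K,\kk,\Gamma,v,\ac)$ which induces $\kappa$ and every $\theta_n$.
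\end{lemma}

\begin{proof}
We first extend $\theta$, by back-and-forth, to an automorphism of the ordered group $\Gamma$ which induces every $\theta_n$. Suppose that $\theta$ is defined on a small subgroup $\Delta$, and let $\gamma$ be in $\Gamma$.

If $l\gamma$ lies in $\Delta$ for some $l=2^jl'$ with $l'$ odd, then $\theta(l\gamma)$ is divisible by $2^j$, by compatibility with $\theta_j$, and hence by $l$. Send $\gamma$ to $\theta(l\gamma)/l$. Compatibility with $\theta_n$ follows from compatibility with $\theta_{n+j}$. Otherwise, the element $\gamma$ determines a cut in the divisible hull of $\Delta$. The cosets of $2^n\Gamma$ are dense in the divisible hull of $\Gamma$, so by saturation the image cut is realised by some $\gamma'$ congruent to $\theta_n(\gamma)$ modulo $2^n\Gamma$ for all $n$. Send $\gamma$ to $\gamma'$. The back step is symmetric.

By Pas's theorem, the map $g\cup\kappa\cup\theta$ is now elementary. Given $a$ in $K$, consider its type over $F$ and the small set of all $v(f(a))$ and $\ac(f(a))$, for $f$ in $F[X]$. Sending $a$ to a realisation of the image of this type extends $g$ to $F(a)$, compatibly with $\kappa$ and $\theta$. A second back-and-forth finishes the proof.
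\end{proof}

For a subfield $F$ of $K$, let $\Gamma_F$ be the pure hull of $v(F^\times)$ in $\Gamma$, and put $Q_F=\cl(\Gamma_F)$. If $D$ is a small model, then $Q_{K(D)}=Q(D)$. By Abhyankar's inequality, adjoining $l$ elements to $F$ increases the rational rank of $\Gamma_F$ by at most $l$. It therefore increases the dimension of $Q_F$ by at most $l$.

\begin{cor}\label{C:lift}
Let $F$ be a small subfield of $K$. Every linear automorphism $\tau$ of $Q$ fixing $Q_F$ pointwise is induced by an automorphism of $(K,\kk,\Gamma,v,\ac)$, again denoted by $\tau$, which fixes $F$ and $\kk$ pointwise.

If $\tau(q)=q+\lambda(q)\cl(\zeta)$, where $\zeta\in\Gamma$ and the linear form $\lambda$ vanishes on $Q_F$ and on $\cl(\zeta)$, we may arrange that $\tau(\gamma)-\gamma\in\Z\zeta+2^n\Gamma$ for all $\gamma$ and $n$.
\end{cor}

\begin{proof}
Choose elements $e_i$ of $\Gamma$ lifting a basis of $Q$, such that a subfamily lies in $\Gamma_F$ and lifts a basis of $Q_F$. As $\Gamma$ is torsion-free, any lift of a basis of $Q$ is a basis of the $\Z/2^n\Z$-module $\Gamma/2^n\Gamma$. By purity, the subfamily spans the image of $\Gamma_F$. Choose $e_i'$ lifting $\tau(\cl(e_i))$, with $e_i'=e_i$ on the subfamily. In the second case take $e_i'=e_i+\lambda(\cl(e_i))\zeta$, reading the coefficient as $0$ or $1$. Apply Lemma \ref{L:lift} with $\theta_n(e_i)=e_i'$ and with the identity for $g$, $\kappa$ and $\theta$.
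\end{proof}

Call a complement $A'$ of $A_0$ in $A$ \emph{adapted} to a small model $D$ if it contains a complement of $A_0\cap A(D)$ in $A(D)$. Such complements clearly exist.

\begin{lemma}\label{L:linear}\
\begin{enumerate}
\item Every automorphism of the base extends to an automorphism of $\MM$ which is the identity on a prescribed complement $A'$ of $A_0$. If it fixes the base of $D$ pointwise and $A'$ is adapted to $D$, then the extension fixes $D$ pointwise.
\item Let $\alpha$ and $\alpha'$ be finite tuples in $A$ such that $\alpha_J=\alpha'_J$ whenever one of these two sums lies in $A_0$. Then some automorphism of $\MM$ fixes the base pointwise and sends $\alpha$ to $\alpha'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of the base preserves the relations among generators, so it acts on $A_0$. Every element of $A_0\cap A(D)$ is a sum of generators from $D$. This gives (1). In (2), the assignment $\alpha\mapsto\alpha'$ defines a linear isomorphism over $A_0$ between two finite-dimensional extensions of $A_0$. It extends to a linear automorphism of $A$, which together with the identity on the base is an automorphism of $\MM$.
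\end{proof}

\begin{fact}\label{F:NIP}\
\begin{enumerate}
\item A henselian valued field of residue characteristic $0$ with an angular component map is NIP if its residue field is. (This is due to Delon, Gurevich--Schmitt and B\'elair; see \cite[Appendix A]{Si}.)
\item If a stably embedded definable set in an NIP structure is given additional relations which, together with its induced structure, are NIP, then the whole expansion is NIP \cite[Section 2]{JS}.
\end{enumerate}
\end{fact}

\begin{prop}\label{P:NIP}
The theory $T$ is NIP.
\end{prop}

\begin{proof}
Work first in the valued field, which is NIP, with the imaginary sort $Q=\Gamma/2\Gamma$. A definable subset of $Q^n$ is defined over a finitely generated field $F$. By Corollary \ref{C:lift}, it is invariant under the linear automorphisms fixing the finite space $Q_F$ pointwise. These have finitely many orbits on $Q^n$, all definable in the vector space $Q$ over $Q_F$. So $Q$ is stably embedded and its induced structure is that of a vector space. In $M$, identify $Q$ with $\Omega^2$ and add the valued field structure of $\Omega$, which is NIP. The expansion is NIP by Fact \ref{F:NIP}, and it interprets the base. Hence the base is NIP.

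Let $d$ be a finite tuple from the base and $\alpha$ one from $A$. By Lemma \ref{L:linear}, the type of $(d,\alpha)$ is determined by the following data: the set of $J$ with $\alpha_J\in A_0$, an expression of each such $\alpha_J$ as a sum of generators, and the type in the base of $d$ together with the entries of these generators.

Let $(d_i,\alpha_i)_{i<\omega_1}$ be an indiscernible sequence. It suffices to show that the type of $(d_i,\alpha_i)$ over any finite tuple $(d,\alpha)$ is eventually constant. Let $\mathcal J$ be the set of $J$ such that $(\alpha_i)_J+(\alpha_j)_J$ lies in $A_0$ for some, equivalently all, $i\neq j$. For $i>0$, choose a tuple $z_i$ listing the entries of generators which sum to the elements $(\alpha_i)_J+(\alpha_0)_J$, for $J$ in $\mathcal J$. By Ramsey's theorem and compactness, we may do this in the same format for all $i$, and so that $(d_i,z_i)_{i>0}$ is indiscernible.

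If $J\notin\mathcal J$, then $(\alpha_i)_J+\alpha_{J'}$ lies in $A_0$ for at most one $i$. If $J\in\mathcal J$, it lies in $A_0$ exactly when $(\alpha_0)_J+\alpha_{J'}$ does. Let $z$ list generators for those sums $(\alpha_0)_J+\alpha_{J'}$ which lie in $A_0$. For all but finitely many $i$, the same subsums of $(\alpha_i,\alpha)$ lie in $A_0$, and they are expressed in the same way from $(z_i,z)$. Since the base is NIP and its language is countable, the type of $(d_i,z_i)$ over $(d,z)$ in the base is eventually constant. The previous paragraph now gives the result.
\end{proof}

The results of Section \ref{S:honest} therefore apply to $M$. We record three more properties for the final section.

\begin{lemma}\label{L:R}
Every $\LS$-definable subset of $R$ is finite or cofinite.
\end{lemma}

\begin{proof}
Let $D$ be a small model. Any two elements of $R\setminus R(D)$ are conjugate under a linear automorphism of $R$ over $R(D)$. Extend it by the identity on $B$, $\Lambda$ and $S$. By Corollary \ref{C:lift} and Lemma \ref{L:linear}, it extends to an automorphism of $\MM$ over $D$. So $R$ is strongly minimal in $T$. Finally, an $\LS$-definable subset of $R$ is the trace of an $\LL$-definable subset of $R(\MM^*)$.
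\end{proof}

\begin{lemma}\label{L:tree}
Let $\gamma_0<\gamma$ be in $\Lambda$, and let $\Sigma$ be a finite set of nodes of level $\gamma$. Some automorphism $\sigma$ of the base is the identity on every sort other than $S$, fixes the nodes of level at most $\gamma_0$, and satisfies $\sigma(\Sigma)\cap\Sigma=\emptyset$.
\end{lemma}

\begin{proof}
Saturated models are resplendent, so $(\Lambda,S)$ is the tree of closed balls of some algebraically closed valued field. Translate by an element of valuation at least $\gamma_0$. To move $\Sigma$ off itself, this element need only avoid finitely many balls of level $\gamma$.
\end{proof}

Two finite tuples $\alpha$ and $\alpha'$ in $A$ are \emph{$N$-similar} if $\alpha_J=\alpha'_J$ whenever one of these two sums has length at most $N$.

\begin{lemma}\label{L:similar}
Let $\delta(d,\alpha)$ be an $\LS$-formula over a small model $D$, where $d$ ranges over the base and $\alpha$ over $A$. There are an integer $N$ and a finite tuple $c$ in $A(D)$ such that $\delta(d,\alpha)\leftrightarrow\delta(d,\alpha')$ holds for all $d$, whenever $(\alpha,c)$ and $(\alpha',c)$ are $N$-similar.
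\end{lemma}

\begin{proof}
Treating the parameters as further variables, we may assume that there are none. If $\delta$ is an $\LL$-formula, then the statement holds with $c$ empty, by Lemma \ref{L:linear}(2) and compactness. Being first-order, it then holds in every model of $T$.

In general, by Fact \ref{F:Shelah}, $\delta$ is given by an $\LL$-formula $\varphi(d,d^*,\alpha,\alpha^*)$ evaluated in $\MM^*$, with $d^*$ and $\alpha^*$ in $M^*$. Let $N_0$ be the bound for $\varphi$. Consider those $J$ for which $\alpha^*_J+e$ has length at most $N_0$ in $\MM^*$ for some $e$ in $A(\MM)$. Since $(M^*,M)\preceq(\MM^*,\MM)$, we can choose such an element $e=c_J$ in $A(M)$. Let $c$ list the $c_J$, and set $N=2N_0$.

Suppose that $(\alpha,c)$ and $(\alpha',c)$ are $N$-similar. If $\alpha_I+\alpha^*_J$ has length at most $N_0$, then $\alpha_I+c_J$ has length at most $N$ in $\MM^*$, and thus in $\MM$. Hence $\alpha_I=\alpha'_I$. By symmetry, the tuples $(\alpha,\alpha^*)$ and $(\alpha',\alpha^*)$ are $N_0$-similar, as required.
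\end{proof}

\section{The group and its relations}\label{S:group}

For a commutative ring $O$, the Steinberg group $\St_3(O)$ has generators $x_{ij}(a)$, for $a$ in $O$ and distinct $i,j$ in $\{1,2,3\}$, and relations
\begin{align}
x_{ij}(a)x_{ij}(b)&=x_{ij}(a+b),\label{St1}\\
[x_{ij}(a),x_{kl}(b)]&=1&&\text{if }j\neq k\text{ and }i\neq l,\label{St2}\\
[x_{ij}(a),x_{jk}(b)]&=x_{ik}(ab)&&\text{if }i\neq k.\label{St3}
\end{align}
It maps to $\SL_3(O)$ by sending each generator to the corresponding elementary matrix. For units $a$ and $b$, put
\[n(a)=x_{12}(a)x_{21}(-a^{-1})x_{12}(a),\quad h(a)=n(a)n(-1),\quad\{a,b\}=h(ab)h(a)^{-1}h(b)^{-1}.\]

\begin{fact}[Steinberg, Matsumoto \cite{Ma}; see {\cite[\S\S9, 11, 12]{Mi}}]\label{F:K2}\
\begin{enumerate}
\item The symbols $\{a,b\}$ are central in $\St_3(O)$, and are multiplicative in each variable.
\item If $F$ is a field, the kernel $K_2(F)$ of $\St_3(F)\to\SL_3(F)$ is generated by the symbols. Every bimultiplicative map $c$ from $F^\times\times F^\times$ to an abelian group, with $c(a,1-a)=0$ for all $a\ne0,1$, induces a homomorphism on $K_2(F)$ sending $\{a,b\}$ to $c(a,b)$.
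\end{enumerate}
\end{fact}

The nodes of $S(M)$ which contain the point $0$ of $\Omega$ form a branch. It is externally definable, being the set of nodes of $S(M)$ below a suitable non-standard node. For $x$ in $B(M)$ and $y$ in $R(M)$, set
\[\beta(x,y)=\langle s,x,y\rangle,\quad\text{where $s$ is any node of this branch with }x\in P_{|s|}.\]
By \eqref{E:coherent}, this is a well-defined bilinear map, and it is definable in $M^\Sh$. Moreover, $\beta(x,y)\neq0$ if $x$ and $y$ are non-zero. For $a$ in $K(M)^\times$, write $\cl(v(a))=(x_a,y_a)$ and put
\[c(a,b)=\beta(x_a,y_b)+\beta(x_b,y_a).\]
This map is bimultiplicative. It vanishes if $v(a)$ or $v(b)$ lies in $2\Gamma$, and also if $v(a)=v(b)$. For $b=1-a$, either one of the two valuations is $0$ or they are equal. Hence $c$ induces a homomorphism $c:K_2(K(M))\to A(M)$.

\begin{definition}
The group $G$ is the quotient of $\St_3(K(M))\times A(M)$ by the central subgroup $\{(z,c(z)):z\in K_2(K(M))\}$.
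\end{definition}

Thus $G$ is a central extension of $\SL_3(K(M))$ by $A(M)$. Since $A$ has exponent $2$, the equality $\{a,b\}=c(a,b)$ holds in $G$.

\begin{prop}
The group $G$ can be realised as a group definable in $M^\Sh$, in such a way that the maps $x_{ij}:K(M)\to G$ and the inclusion $A(M)\to G$ are definable in $M^\Sh$.
\end{prop}

\begin{proof}
Gaussian elimination writes every $g$ in $\SL_3(K(M))$ as a product of elementary matrices, with a fixed sequence of indices and with entries definable from $g$. Let $\hat g$ be the corresponding product in the Steinberg group. Every element of $G$ is uniquely of the form $\hat g\alpha$ with $\alpha$ in $A(M)$, so we take $\SL_3(K(M))\times A(M)$ as the underlying set. It remains to show the following for each word $z(\bar a)=\prod_\nu x_{i_\nu j_\nu}(a_\nu)$ with fixed indices: the map $\bar a\mapsto c(z(\bar a))$ is definable on the set where $z(\bar a)$ has trivial image in $\SL_3$.

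Over any field, such a word equals a product of symbols $\prod_\nu\{b_\nu,b'_\nu\}$, and the equality has a finite derivation from the relations \eqref{St1}--\eqref{St3}. There are countably many combinatorial patterns for the derivation. The existence of a derivation with a given pattern is an existential condition on $(\bar a,\bar b,\bar b')$ in the language of rings. By compactness, applied to the theory of fields, finitely many patterns suffice. Then $c(z(\bar a))$ is the common value of $\sum_\nu c(b_\nu,b'_\nu)$ over all $\bar b,\bar b'$ which satisfy one of these finitely many conditions. This is a definition in $M^\Sh$.
\end{proof}

\medskip
{\bf For the remainder of the paper, fix a hyperdefinable group $H=Y/E$ of $T$, an external section $H_1/H_2$ of $H$, and a definable homomorphism $\iota:G\to H_1/H_2$, with $\LS$-type-definable extension $\bar\iota$.}
\medskip

For each $a$ in $K(M)$, choose a tuple $\hh_{ij}(a)$ in $Y$ representing an element of $H_1$ which maps to $\iota(x_{ij}(a))$. Let $C_0$ be a small $\LS$-elementary substructure of $\MM$ containing $M$, these tuples, and the parameters of $H$, $H_1$, $H_2$ and $\bar\iota$. Take $C$ as in Corollary \ref{C:transfer}, and let $\GG$ be the group of $\LL$-automorphisms of $\MM$ over $C$.

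The group $\GG$ acts on $H$, but need not preserve $H_1$ or $H_2$. We therefore put
\[H_i^0=\bigcap_{g\in\GG}g(H_i)\quad(i=1,2),\qquad\bar H=H_1^0/H_2^0.\]
Every $\GG$-invariant subset of $H_i$ lies in $H_i^0$. The group $\bar H$ carries an action of $\GG$ and a natural homomorphism to $H_1/H_2$. A tuple from $K$ is \emph{approximable} if its $\LL$-type over $C$ is finitely satisfiable in $M$.

\begin{lemma}\label{L:phi}
There are $\GG$-equivariant maps $\phi_{ij}$ from the approximable elements of $K$ to $\bar H$ such that:
\begin{enumerate}
\item if $a$ lies in $K(M)$, then $\phi_{ij}(a)$ maps to $\iota(x_{ij}(a))$;
\item if $f_1,\ldots,f_l$ are rational functions over $\Q$ defined on a set $W\subseteq K(M)^n$, and the relation $\prod_\nu x_{i_\nu j_\nu}(f_\nu(\bar a))^{\pm1}=1$ holds in $G$ for all $\bar a$ in $W$, then $\prod_\nu\phi_{i_\nu j_\nu}(f_\nu(\bar a))^{\pm1}=1$ for every $\bar a$ whose type over $C$ is finitely satisfiable in $W$.
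\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_{ij}$ be the set of pairs $(a,\hh)$ whose type over $C$ is finitely satisfiable in $\{(b,\hh_{ij}(b)):b\in K(M)\}$. It is $\GG$-invariant. Taking limits along ultrafilters, we see that it projects onto the set of approximable elements. By Corollary \ref{C:transfer}, if $(a,\hh)$ lies in $X_{ij}$, then $\hh$ represents an element of $H_1$ which maps to $\bar\iota(x_{ij}(a))$. By invariance, this element lies in $H_1^0$. Two choices of $\hh$ for the same $a$ differ by an element of $H_2$, and hence of $H_2^0$, again by invariance. So we may define $\phi_{ij}(a)$ as the class of $\hh$ in $\bar H$. Equivariance and (1) are clear.

For (2), extend $\bar a$ to a tuple $(\bar a,\hh_1,\ldots,\hh_l)$ whose type over $C$ is finitely satisfiable in the set of tuples $\big(\bar b,(\hh_{i_\nu j_\nu}(f_\nu(\bar b)))_\nu\big)$ with $\bar b$ in $W$. Each $\hh_\nu$ represents $\phi_{i_\nu j_\nu}(f_\nu(\bar a))$. By Corollary \ref{C:transfer}, the corresponding product lies in $H_2$. The set of all products obtained in this way is $\GG$-invariant, so it is contained in $H_2^0$.
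\end{proof}

An element of the divisible hull of $\Gamma$ is \emph{finite} if it lies between two elements of $\Gamma(M)$. It then has a standard part in $\mathbb R$. Let
\[\OO=\{a\in K:v(a)\ge\zeta\text{ for some }\zeta\in\Gamma(M)\}.\]
This is a $\GG$-invariant valuation ring containing $K(M)$. Its units are the elements of finite valuation.

\begin{definition}\label{D:remote}
Let $D\supseteq C$ be a small model. An element $\xi$ of $\OO^\times$ is \emph{remote over $D$} if:
\begin{enumerate}
\item[(a)] $v(\xi)$ is greater than every element of the divisible hull of $\Gamma(D)$ with the same standard part;
\item[(b)] $v(\xi)\in\Gamma(M)+2^n\Gamma$ for all $n$;
\item[(c)] $\ac(\xi)\notin\kk(D)$.
\end{enumerate}
\end{definition}

If $\xi$ is remote over $D$, then so is $\xi+a$ for every $a$ in $K(D)$ with $v(a)>v(\xi)$. So is $\xi e$, for every $e$ in $K(D)\cap\OO^\times$ satisfying (b).

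\begin{lemma}\label{L:remote}
For every real number $r$, there is some $\xi$ remote over $D$ such that $v(\xi)$ lies in $2\Gamma$ and has standard part $r$. The type over $D$ of every element remote over $D$ is finitely satisfiable in $M$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an element of $\Gamma$ satisfying (b). By density, choose $\zeta_n$ in $\Gamma(M)$ with $r<\zeta_n<r+1/n$ and $\zeta_n\equiv\gamma$ modulo $2^n\Gamma$. Let $\xi'$ realise the limit of the types over $D$ of the elements $nt^{\zeta_n}$ along a non-principal ultrafilter. Then $\xi'$ is remote over $D$, and $v(\xi')$ has standard part $r$ and is congruent to $\gamma$ modulo every $2^n\Gamma$. Taking $\gamma=0$ gives the first assertion.

For the second, let $\xi$ be remote over $D$. Construct $\xi'$ from $\gamma=v(\xi)$ and its standard part $r$. The values $v(\xi)$ and $v(\xi')$ lie outside the divisible hull of $\Gamma(D)$ and realise the same cut in it. The valuation and the angular component of a non-zero polynomial in $\xi$ over $K(D)$ are thus those of its unique term of least valuation, and likewise for $\xi'$. By (c), some automorphism $\kappa$ of $\kk$ over $\kk(D)$ sends $\ac(\xi)$ to $\ac(\xi')$. Hence Lemma \ref{L:lift} applies to the map $K(D)(\xi)\to K(D)(\xi')$, with every $\theta_n$ the identity. The resulting automorphism is trivial on $Q$. By Lemma \ref{L:linear}, it extends to an automorphism of $\MM$ over $D$. So $\xi$ has the same type over $D$ as $\xi'$.
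\end{proof}

In particular, if $\bar a$ is an approximable tuple in $D$ and $\xi$ is remote over $D$, then $(\bar a,\xi)$ is approximable. We now extend the maps $\phi_{ij}$ to all of $\OO$, by writing each element as a difference of remote ones. This is the classical device behind Weil's group chunk theorem (cf.\ \cite{HR,Ch}).

\begin{prop}\label{P:Steinberg}
There is a $\GG$-equivariant homomorphism $\Phi:\St_3(\OO)\to\bar H$ such that $\Phi(x_{ij}(a))=\phi_{ij}(a)$ for every approximable $a$ in $\OO$.
\end{prop}

\begin{proof}
Say that $\xi$ is \emph{suitable} for a finite tuple from $\OO$ if it is remote over a small model containing $C$ and the tuple, and its valuation is smaller than that of each entry. Suitable elements exist by Lemma \ref{L:remote}.

Fix $i$ and $j$, and write $\phi=\phi_{ij}$. Let $\xi$ be suitable for $a$, and let $\eta$ be suitable for $(a,\xi)$. The pairs $(\xi+a,\eta)$ and $(\xi,\eta+a)$ are approximable and have the same sum. Lemma \ref{L:phi}, applied to \eqref{St1}, gives $\phi(\xi+a)\phi(\eta)=\phi(\xi)\phi(\eta+a)$, that is,
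\[\phi(\xi)^{-1}\phi(\xi+a)=\phi(\eta+a)\phi(\eta)^{-1}.\]
Any two choices of $\xi$ admit a common $\eta$. Hence
\[\tilde\phi_{ij}(a)=\phi(\xi)^{-1}\phi(\xi+a)\]
does not depend on $\xi$, and defines a $\GG$-equivariant map on $\OO$. If $\xi$ is suitable for $(a,b)$, then it is suitable for $a+b$, and $\xi+a$ is suitable for $b$. Therefore $\tilde\phi_{ij}(a)\tilde\phi_{ij}(b)=\tilde\phi_{ij}(a+b)$. If $a$ is approximable, then so is $(a,\xi)$, and $\tilde\phi_{ij}(a)=\phi_{ij}(a)$.

It remains to check the commutator relations. Given $a$ and $b$ in $\OO$, choose $\xi_0$ suitable for $a$, and then $\eta_0$ suitable for $(a,b,\xi_0)$. Put $\xi_1=\xi_0+a$ and $\eta_1=\eta_0+b$. The four pairs $(\xi_p,\eta_q)$ are approximable. By Lemma \ref{L:phi}, the maps $\tilde\phi$ satisfy \eqref{St2} and \eqref{St3} at each of them. Since $a=\xi_1-\xi_0$ and $b=\eta_1-\eta_0$, relation \eqref{St2} follows for $(a,b)$.

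In particular, for distinct $i,j,k$, the group $\tilde\phi_{ik}(\OO)$ commutes with $\tilde\phi_{ij}(\OO)$ and with $\tilde\phi_{jk}(\OO)$. The four elements $\tilde\phi_{ij}(\xi_p)$ and $\tilde\phi_{jk}(\eta_q)$ thus generate a nilpotent group of class at most $2$, in which the commutator is bimultiplicative. Hence
\[[\tilde\phi_{ij}(a),\tilde\phi_{jk}(b)]=\tilde\phi_{ik}(\xi_1\eta_1-\xi_1\eta_0-\xi_0\eta_1+\xi_0\eta_0)=\tilde\phi_{ik}(ab).\qedhere\]
\end{proof}

For $a$ and $b$ in $\OO^\times$, set
\[\chi(a,b)=\Phi(\{a,b\}).\]
By Fact \ref{F:K2}, the map $\chi$ is bimultiplicative and its values commute with each other. It is $\GG$-equivariant. If $a$ and $b$ lie in $K(M)$, then $\chi(a,b)$ maps to $\iota(c(a,b))$.

\begin{lemma}\label{L:squares}
Let $e$ be an element of $\OO^\times$ such that $v(e)$ lies in $2\Gamma$, and in $\Gamma(M)+2^n\Gamma$ for all $n$. Then $\chi(e,b)=1$ for every $b$ in $K(M)^\times$.
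\end{lemma}

\begin{proof}
Choose $\xi$ remote over a small model containing $C$ and $e$, with $v(\xi)$ in $2\Gamma$. Then $\xi e$ has the same two properties. So the types of $(\xi,b)$ and of $(\xi e,b)$ over $C$ are finitely satisfiable in the set of pairs $(a,b)$ with $a\in K(M)^\times$ and $v(a)\in2\Gamma$. On this set, the relation $\{a,b\}=1$ holds in $G$. Lemma \ref{L:phi} and Proposition \ref{P:Steinberg} give $\chi(\xi,b)=\chi(\xi e,b)=1$, whence $\chi(e,b)=1$.
\end{proof}

\section{Collapse of the symbol}\label{S:collapse}

Write $H_1/H_2=Y_1/E_1$, where $Y_1\subseteq Y$ and $E_1$ are $\LS$-type-definable over $C_0$. Denote by $[\hh]$ the class of a tuple $\hh$ of $Y_1$. Fix $m$ in $B(M)$, and choose $a_0$ in $K(M)^\times$ with $\cl(v(a_0))=(m,0)$. Consider the homomorphism
\[\psi:R(M)\to H_1/H_2,\qquad\psi(y)=\iota(\beta(m,y)).\]
If $b$ lies in $K(M)^\times$ and $\cl(v(b))=(0,y)$, then $c(a_0,b)=\beta(m,y)$, so $\chi(a_0,b)$ maps to $\psi(y)$.

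We will show that $\psi$ takes values arbitrarily close to the identity. To this end, we form a long product of symbols and move it by two automorphisms. One of them fixes the product and the other changes it by a value of $\psi$, yet a prescribed formula cannot detect the change.

\begin{prop}\label{P:small}
Let $u$ be an $\LS$-formula over $C_0$ satisfied by all representatives of the identity of $H_1/H_2$. There is an integer $n$ such that, for any $y_1,\ldots,y_n$ in $R(M)$, there is a non-empty set $I$ of indices for which all representatives of $\psi(\sum_{i\in I}y_i)$ satisfy $u$.
\end{prop}

\begin{proof}
By compactness, there is an $\LS$-formula $\delta$ over $C_0$, implied by $E_1$, such that for all $\hh,\hh',\hh''$ in $Y_1$,
\begin{equation}\label{E:delta}
\delta(\hh,\hh'')\wedge\delta(\hh',\hh'')\ \Longrightarrow\ \text{all representatives of }[\hh]^{-1}[\hh']\text{ satisfy }u.
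\end{equation}
We may assume that $\delta$ involves the same finitely many coordinates of its two arguments, say $l$ in the base and $l'$ in $A$. Lemma \ref{L:similar} provides an integer $N$ and a tuple $\bar c$ in $A(C)$ for $\delta$. Set
\[n=l+2^{l'}N+1.\]

Choose levels $\gamma_0<\gamma$ greater than all of $\Lambda(C)$. Note that $B(C)\subseteq P_\gamma$. Fix a complement $A'$ of $A_0$ adapted to $C$, and extend the maps $\rho_r$ to $A$ by zero on $A'$. For $\alpha$ in $A$, let $\supp(\alpha)$ be the finite set of nodes $r$ of level $\gamma$ with $\rho_r(\alpha)\neq0$. Let $B_\alpha$ be the smallest subspace of $B/P_\gamma$ such that $\rho_r(\alpha)\in B_\alpha\otimes R$ for all $r$ of level $\gamma$. The following are immediate from the definitions:
\begin{itemize}
\item the dimension of $B_\alpha$ is at most the length of $\alpha$;
\item the elements of $A(C)$ have empty support;
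\item if $\alpha$ and $\alpha'$ have disjoint supports, then $B_\alpha\subseteq B_{\alpha+\alpha'}$.
\end{itemize}

Let $y_1,\ldots,y_n$ be given. Choose $b_i$ in $K(M)^\times$ with $\cl(v(b_i))=(0,y_i)$. Take $x_1,\ldots,x_n$ in $B$ linearly independent modulo $P_\gamma$. Since every coset of $2\Gamma$ contains finite elements, there are $a_i$ in $\OO^\times$ with $\cl(v(a_i))=(x_i,0)$. Put
\[z=\prod_{i=1}^n\chi(a_i,b_i)\in\bar H,\]
and let $\hh$ be a tuple of $Y$ which represents a preimage of $z$ in $H_1^0$. All $\GG$-conjugates of $\hh$ lie in $Y_1$. Among the coordinates of $\hh$ involved in $\delta$, let $d$ list those in the base, and let $V$ be the span of those in $A$. Thus $|V|\le2^{l'}$.

Our first automorphism moves the tree. Apply Lemma \ref{L:tree} to the union of the supports of the elements of $V$, and extend the result by Lemma \ref{L:linear}, trivially on $A'$. We obtain $\sigma$ in $\GG$ which fixes $K$ pointwise and satisfies
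\begin{equation}\label{E:disjoint}
\supp(\alpha)\cap\supp(\sigma\alpha')=\emptyset\quad\text{for all }\alpha,\alpha'\in V.
\end{equation}
By equivariance, $\sigma z=z$. Hence $[\sigma\hh]=[\hh]$, and $\delta(\hh,\sigma\hh)$ holds.

Our second automorphism moves $B$. Let $F$ be the field generated over $K(C)$ by the coordinates of $d$ in $K$, and by one element of valuation $\zeta$ for each coordinate $\zeta$ of $d$ in $\Gamma$. The projection of $Q_F$ to $B$ and the coordinates of $d$ in $B$ together span a subspace of $B/P_\gamma$ of dimension at most $l$. Add to it all the spaces $B_\alpha$ with $\alpha\in V$ and $\dim B_\alpha\le N$. The sum has dimension less than $n$. So there is a linear form $\lambda$ on $B/P_\gamma$ vanishing on this sum, such that
\[I=\{i:\lambda(x_i)=1\}\]
is non-empty. Define $\tau(x)=x+\lambda(x)m$ on $B$. Since $m$ lies in $P_\gamma$, this is a linear involution. It fixes $P_{\gamma'}$ pointwise for $\gamma'\le\gamma$, and preserves $P_{\gamma'}$ for $\gamma'>\gamma$. Let $\tau$ be the identity on $R$, $\Lambda$ and $S$. Lift it to the valued field over $F$ and $\kk$, using the second part of Corollary \ref{C:lift} with $\zeta=v(a_0)$. Finally, extend it by Lemma \ref{L:linear}, trivially on $A'$. Then $\tau$ lies in $\GG$ and fixes $d$.

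\begin{claim}
The formula $\delta(\tau\hh,\sigma\hh)$ holds.
\end{claim}

\noindent\emph{Proof of the Claim.} For every $\alpha$ in $A$, we have
\begin{equation}\label{E:tau}
\tau\alpha=\alpha+\sum_{|r|=\gamma}\big\langle r,\,m,\,(\lambda\otimes\mathrm{id})\rho_r(\alpha)\big\rangle.
\end{equation}
Indeed, both sides are linear and agree on $A'$, so it is enough to consider a generator $\alpha=\langle s,x,y\rangle$. If $|s|<\gamma$, then $\lambda(x)=0$ and the sum vanishes. Otherwise, let $r\le s$ be the node of level $\gamma$. Then $\tau\alpha-\alpha=\lambda(x)\langle s,m,y\rangle$, which equals $\langle r,m,\lambda(x)y\rangle$ by \eqref{E:coherent}.

As $m$ lies in $P_\gamma$, equation \eqref{E:tau} shows that $\tau\alpha$ and $\alpha$ have the same components at level $\gamma$. By the choice of $\lambda$, it also shows that $\tau\alpha=\alpha$ whenever $\alpha\in V$ and $\dim B_\alpha\le N$.

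The pairs $(\hh,\sigma\hh)$ and $(\tau\hh,\sigma\hh)$ have the same relevant coordinates $(d,\sigma d)$ in the base. We check that their relevant coordinates in $A$, followed by $\bar c$, are $N$-similar. Corresponding subsums have the form
\[\alpha+\sigma\alpha'+c'\quad\text{and}\quad\tau\alpha+\sigma\alpha'+c',\qquad\text{with }\alpha,\alpha'\in V\text{ and }c'\in A(C).\]
At level $\gamma$, both have the components of $\alpha+\sigma\alpha'$. If either has length at most $N$, then $\dim B_\alpha\le\dim B_{\alpha+\sigma\alpha'}\le N$ by \eqref{E:disjoint}. Thus $\tau\alpha=\alpha$, and the two subsums are equal. Lemma \ref{L:similar} now yields the Claim.
\medskip

By \eqref{E:delta}, all representatives of $[\hh]^{-1}[\tau\hh]$ satisfy $u$. This element is the image of
\[z^{-1}\tau z=\prod_{i=1}^n\chi(\tau a_i/a_i,\,b_i).\]
Write $\tau a_i/a_i=a_0e_i$ for $i$ in $I$, and $\tau a_i/a_i=e_i$ otherwise. Each $e_i$ lies in $\OO^\times$, and $\cl(v(e_i))=0$ by the definition of $\tau$. By Corollary \ref{C:lift}, the value $v(e_i)$ lies in $\Z v(a_0)+2^j\Gamma$ for all $j$. Hence $\chi(e_i,b_i)=1$, by Lemma \ref{L:squares}. We conclude that
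\[z^{-1}\tau z=\chi\Big(a_0,\prod_{i\in I}b_i\Big),\]
which maps to $\psi(\sum_{i\in I}y_i)$, as desired.
\end{proof}

\begin{theorem}\label{T:main}
Every definable homomorphism $\iota$ from $G$ to an external section of a hyperdefinable group of $T$ is trivial on $\beta(m,y)$, for all $m$ in $B(M)$ and $y$ in $R(M)$.
\end{theorem}

\begin{proof}
Keep the above notation. The map $\bar\psi(y)=\bar\iota(\beta(m,y))$ extends $\psi$. Its domain and graph are $\LS$-type-definable over $C_0$. By Lemma \ref{L:R}, every $\LS$-formula over $C_0$ which holds for infinitely many elements of $R(M)$ holds on all of $R\setminus R(C_0)$. In particular, the latter set is contained in the domain of $\bar\psi$.

Let $u$ be as in Proposition \ref{P:small}. Apply the proposition repeatedly, each time to elements which are linearly independent over those already found. We obtain infinitely many $y$ in $R(M)$ such that $\psi(y)$ has a representative satisfying $u$. This condition on $y$ is $\LS$-type-definable over $C_0$, so it holds for every $y$ in $R\setminus R(C_0)$. Since $u$ was arbitrary, compactness gives $\bar\psi(y)=1$ for all such $y$.

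Now fix $y_0$ in $R(M)$. The condition $\bar\psi(y+y_0)=\bar\psi(y)\psi(y_0)$ is $\LS$-type-definable over $C_0$ and holds for all $y$ in $R(M)$. It therefore holds for $y$ outside $R(C_0)$. For such $y$, the element $y+y_0$ also lies outside $R(C_0)$, so $\psi(y_0)=1$.
\end{proof}

Theorem B follows, taking $g_0=\beta(m,y)$ for any non-zero $m$ and $y$. Let $G(\MM)$ denote the group defined in $\MM$ by the same $\LS$-formulae as $G$. Restricting a hypothetical isomorphism to $G$, we obtain the following consequences.

\begin{cor}
The group $G$ is not definably isomorphic in $M^\Sh$ to a quotient of two externally definable subgroups of a group interpretable in $M$. More generally, no $\LS$-type-definable subgroup of $G(\MM)$ containing $G$ is $\LS$-type-definably isomorphic to an external section of a hyperdefinable group of $T$.
\end{cor}

In particular, if we apply Theorem \ref{T:pieces} to $G$, then no type-definable subgroup contained in a single piece contains the image of $G$.

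\begin{question}
Does every group interpretable in $M^\Sh$ embed in a hyperdefinable group of $\Th(M)$, by an embedding induced by a definable map, when $M$ is o-minimal or, more generally, has finite dp-rank?
\end{question}

\begin{thebibliography}{99}

\bibitem{BP} Y. Baisalov and B. Poizat, \emph{Paires de structures o-minimales}, J. Symbolic Logic 63 (1998), 570--578.

\bibitem{BMP} E. Baro and A. Martin-Pizarro, \emph{Open core and small groups in dense pairs of topological structures}, Ann. Pure Appl. Logic 172 (2021).

\bibitem{Ch} A. Chernikov, \emph{Externally definable fsg groups in NIP theories}, preprint (2025), arXiv:2506.23265.

\bibitem{CPS} A. Chernikov, A. Pillay and P. Simon, \emph{External definability and groups in NIP theories}, J. London Math. Soc. 90 (2014), 213--240.

\bibitem{CS} A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013), 409--425.

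\bibitem{El} P. Eleftheriou, \emph{Pillay's conjecture for groups definable in weakly o-minimal non-valuational structures}, Bull. London Math. Soc. 53 (2021).

\bibitem{GK} J. Gismatullin and K. Krupi\'nski, \emph{On model-theoretic connected components in some group extensions}, J. Math. Log. 15 (2015), arXiv:1201.5221.

\bibitem{HP} E. Hrushovski and A. Pillay, \emph{On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011), 1005--1061.

\bibitem{HR} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields, metastable groups}, Selecta Math. 25 (2019), arXiv:1709.08801.

\bibitem{JS} F. Jahnke and P. Simon, \emph{NIP henselian valued fields}, Arch. Math. Logic 59 (2020), 167--178, arXiv:1606.08472.

\bibitem{Ke} H. J. Keisler, \emph{Measures and forking}, Ann. Pure Appl. Logic 34 (1987), 119--169.

\bibitem{Ma} H. Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969), 1--62.

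\bibitem{Mi} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem{Pa} J. Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989), 137--172.

\bibitem{RF} A. Rodriguez Fanlo, \emph{On piecewise hyperdefinable groups}, J. Math. Log. 23 (2023), arXiv:2011.11669.

\bibitem{Sh} S. Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009), 1--60.

\bibitem{Si} P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{Wa} E. Walsberg, \emph{An NIP structure which does not interpret an infinite group but whose Shelah expansion interprets an infinite field}, preprint (2019).

\end{thebibliography}

\end{document}
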